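\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\hH}{\widehat{\mathrm{H}}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}
\title[The Brauer group of $\Hcal_g$ in positive characteristic]{Brauer groups of moduli of hyperelliptic curves in positive characteristic}
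\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the whole Brauer group, $p$-primary torsion included, of the stack $\Hcal_g$ of hyperelliptic curves over an arbitrary field of odd characteristic $p$, provided that $p^2\nmid g+1$. In all other cases, including characteristic two, we determine it up to a $p$-group of bounded exponent.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{Brauer groups of moduli stacks in characteristic $p$}
The Brauer group of the stack $\Mcal_{1,1}$ of elliptic curves is known over every field, by work of Antieau and Meier \cite{AM}, Shin \cite{Shi}, and Di Lorenzo and Pirisi \cite{DLP22}.

For the stack $\Hcal_g$ of smooth hyperelliptic curves of genus $g\geq2$, put $r_g=0$ if $g$ is even, $r_g=1$ if $g$ is odd, and $\ell_g=2^{r_g}(4g+2)$. Di Lorenzo and Pirisi \cite[Main Theorem 1]{DLP21} proved that over a field $k$ of characteristic zero $\Br(\Hcal_g)$ is isomorphic to
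\begin{equation}\label{eq:DLP}
\Br(k)\oplus \HH^1(k,\ZZ/\ell_g)\oplus(\ZZ/2)^{1+r_g},
\end{equation}
and that in odd characteristic $p$ the two groups have isomorphic prime-to-$p$ parts. Their theorem leaves out the $p$-primary part and characteristic two. The $p$-primary part is also left undetermined in their later work on $\Mcal_3$ and plane curves \cite{DLP24}.

This part presents two difficulties: it is not homotopy invariant, and it is affected by automorphisms of order $p$. Meier \cite{Mei} and Achenjang \cite{Ach} compare the Brauer group of a stack with that of its coarse space, mainly when there are no such automorphisms. The introduction of \cite{Ach} asks how to compute the extra classes that appear on wild stacks.

\subsection*{Main results}
Let $k$ be a field of characteristic $p>0$, not necessarily perfect. Put $\kappa=\max(|k|,\aleph_0)$, and write $M^{(\kappa)}$ for a direct sum of $\kappa$ copies of a group $M$.

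\begin{maintheorem}\label{main1}
Let $g\geq 2$, and assume that $p$ is odd and $p^2\nmid g+1$. Let $p^a$ be the exact power of $p$ dividing $(g+1)(2g+1)$. Then
\[
\Br(\Hcal_g)\simeq\Br(k)\oplus \HH^1(k,\ZZ/\ell_g)\oplus(\ZZ/2)^{1+r_g}\oplus(\QQ_p/\ZZ_p)^{(\kappa)}\oplus E,
\]
where
\[
E=\begin{cases}
0&\text{if $a=0$, or $p=g+1$, or $p=2g+1$},\\
(\ZZ/p\oplus\ZZ/p^2\oplus\dots\oplus\ZZ/p^a)^{(\kappa)}&\text{otherwise.}
\end{cases}
\]
\end{maintheorem}

For every genus such that $g+1$ has no odd square factor, and in particular for $g\leq7$, this completes the computation over all fields of characteristic different from two. For example, in every odd characteristic
\[
\Br(\Mcal_2)\simeq\Br(k)\oplus \HH^1(k,\ZZ/10)\oplus\ZZ/2\oplus(\QQ_p/\ZZ_p)^{(\kappa)}.
\]

\begin{maintheorem}\label{main2}
Let $g\geq2$.
\begin{enumerate}
\item If $p$ is odd and $p^2\mid g+1$, the decomposition of Main Theorem \ref{main1} holds with a group $E$ killed by $p^a$.
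\item If $p=2$, then
\[
\Br(\Hcal_g)\simeq\Br(k)\oplus \HH^1(k,\ZZ/(2g+1))\oplus(\QQ_2/\ZZ_2)^{(\kappa)}\oplus E,
\]
where $E$ is a $2$-group killed by the order of ${\rm GL}_{2g}(\ZZ/3)$.
\end{enumerate}
In both cases $E$ has cardinality $\kappa$ and has a direct summand $(\ZZ/p)^{(\kappa)}$.
\end{maintheorem}

Main Theorem \ref{main2} falls short of a complete answer in one respect. The group $E$ is a direct sum of cyclic groups, and we do not determine the multiplicities of $\ZZ/p^j$ in it for $j\geq2$.

The decompositions above are not canonical, but they come from a canonical filtration (Theorem \ref{thm:p}). The maximal divisible subgroup of the $p$-primary part consists exactly of the classes pulled back from the coarse moduli space. The quotient is governed by the curves with an automorphism of order $p$, and most of our work goes into computing it.

We take from \cite{Mei,Ach} the use of the Leray spectral sequence of the coarse moduli map. The divisibility statement extends to stacks a theorem of Knus, Ojanguren and Saltman for rings \cite{KOS}. In odd characteristic, the prime-to-$p$ part is quoted from \cite{DLP21}.

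\subsection*{Outline of the paper}
Section \ref{sec:prelim} splits the $p$-primary Brauer group of a finite quotient of an affine scheme into a divisible and a bounded part, and computes the first. Section \ref{sec:Hg} puts $\Hcal_g$ in this form. Section \ref{sec:equiv} computes the bounded part for the two exceptional primes $g+1$ and $2g+1$, and Section \ref{sec:classes} constructs its cyclic summands for the other primes. The Main Theorems are proved in Section \ref{sec:Br}.

\subsection*{Notation}
We set $n=2g+2$. Cohomology of schemes and stacks is \'etale, and $\hH$ is Tate cohomology of finite groups. For an abelian group $M$, we write $M[m]$ for the $m$-torsion, $M\{p\}$ for the $p$-primary torsion and $M_{(p)}$ for $M\otimes\ZZ_{(p)}$. We fix a separable closure $k^s$ inside an algebraic closure $\bar k$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The divisible part and the bounded part}
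Let a finite group $G$ act, not necessarily faithfully, on a regular affine $\FF_p$-scheme $T=\Spec(A)$. Assume that $A^G$ is noetherian and that $A$ is finite over it. Let
\[
c:\Xcal=[T/G]\longrightarrow Y=\Spec(A^G)
\]
be the coarse moduli map. Then $c_*\Gm=\Gm$. For $i\geq1$ put $\Rcal^i=({\rm R}^ic_*\Gm)_{(p)}$.

Let $t$ be a geometric point of $T$ with stabilizer $G_t$. Over the strict henselization of $Y$ at the image of $t$, the stack $\Xcal$ becomes $[\Spec(\OO^{\rm sh}_{T,t})/G_t]$. Hence the stalk of $\Rcal^i$ there is
\begin{equation}\label{eq:stalk}
\HH^i\bigl(G_t,(\OO^{\rm sh}_{T,t})^\times\bigr)_{(p)}.
\end{equation}

We have $\Br(T)=\HH^2(T,\Gm)$. Since $T\to\Xcal$ is finite \'etale, $\HH^2(\Xcal,\Gm)$ is torsion, and it equals $\Br(\Xcal)$ by \cite[Ch.~II, Lemma 4]{Gab}. The kernel of $c^*$ on $\HH^2$ is killed by $|G|$, so $\HH^2(Y,\Gm)$ is torsion too. It equals $\Br(Y)$ by Gabber's theorem for affine schemes \cite{Gab}. We define
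\[
D(\Xcal)=c^*\Br(Y)\{p\},\qquad B(\Xcal)=\Br(\Xcal)\{p\}/D(\Xcal).
\]

\begin{prop}\label{prop:Leray}
There is an exact sequence, functorial for equivariant maps,
\[
0\to \HH^1(Y,\Rcal^1)\to B(\Xcal)\to \HH^0(Y,\Rcal^2)\to0.
\]
The group $D(\Xcal)$ is the maximal divisible subgroup of $\Br(\Xcal)\{p\}$. In particular $\Br(\Xcal)\{p\}\simeq D(\Xcal)\oplus B(\Xcal)$.
\end{prop}
\begin{proof}
On a noetherian affine $\FF_p$-scheme, $p$-primary torsion sheaves have no cohomology in degrees $\geq2$ \cite[X, 5.1]{SGA4}. As $Y$ is reduced, the sequence $0\to\Gm\xrightarrow{p}\Gm\to\Gm/p\to0$ is exact on its small \'etale site. Therefore $\HH^2(Y,\Gm)$ is $p$-divisible and $\HH^3(Y,\Gm)$ has no $p$-torsion. Also $\HH^2(Y,\Rcal^1)=0$.

Localize the Leray spectral sequence of $c$ at $p$. The groups $\HH^1(Y,\Rcal^1)$ and $\HH^0(Y,\Rcal^2)$ are killed by $|G|$, so all differentials leaving them vanish. This gives the exact sequence. Thus $D(\Xcal)$ is divisible and the quotient by it has bounded exponent, which proves the rest.
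\end{proof}

\begin{cor}\label{cor:B}
\begin{enumerate}
\item Pullbacks, and corestrictions along $[T/H]\to[T/G]$ for subgroups $H\subset G$, induce maps on the groups $B$.
\item If all stabilizers of $H\subset G$ have order prime to $p$, then $[G:H]$ kills $B(\Xcal)$.
\item Let $T'\subset T$ be an invariant affine open subset containing all points whose stabilizer has order divisible by $p$. Then $B([T/G])=B([T'/G])$.
\end{enumerate}
\end{cor}
\begin{proof}
Homomorphisms preserve maximal divisible subgroups, which gives (1). In (2) we have $B([T/H])=0$ by \eqref{eq:stalk}, and we apply restriction and corestriction. In (3) the sheaves $\Rcal^i$ are supported on a closed subset of $Y$ contained in $T'/G$.
\end{proof}

An abelian $p$-group of bounded exponent is a direct sum of cyclic groups, with uniquely determined multiplicities. We will bound these from below as follows.

\begin{lm}\label{lm:summand}
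Let $q=p^j$ with $j\geq 1$, let $\rho:B\to B'$ be a homomorphism of abelian groups, and let $B_0\subset B$ be a subgroup. Assume that $q$ kills $B_0$ and $B'$, and that $(q/p)\rho(B_0)$ has dimension at least $\kappa$ over $\FF_p$. Then $B$ has a direct summand $(\ZZ/q)^{(\kappa)}$.
\end{lm}
\begin{proof}
Choose $\kappa$ elements $b_i\in B_0$ such that the $(q/p)\rho(b_i)$ are independent. They define a map $(\ZZ/q)^{(\kappa)}\to B$ whose composite with $\rho$ is injective. The composite has a retraction, because free $\ZZ/q$-modules are injective.
\end{proof}

\subsection{The size of the divisible part}
We write $[b,u)$ for the cyclic algebra of degree $p$ attached to the Artin--Schreier class of $b$ and to a unit $u$. The Azumaya algebras in the next proof are classical, see \cite{KOS}.

\begin{prop}\label{prop:D}
Assume that $T$ is smooth over $k$, that $G$ acts by $k$-automorphisms, and that $Y$ is geometrically integral of dimension $d\geq2$. Then $\Br(\Xcal)$ has cardinality $\kappa$, and $D(\Xcal)\simeq(\QQ_p/\ZZ_p)^{(\kappa)}$.
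\end{prop}
\begin{proof}
An equivariant Azumaya algebra on $T$ is given by finitely many elements of $A$, so $|\Br(\Xcal)|\leq\kappa$. It remains to find $\kappa$ distinct elements in $D(\Xcal)[p]$.

Choose a separating transcendence basis $x_1,\dots,x_d\in\OO(Y)$ of $k(Y)$, and $f_0\in\OO(Y)$ whose trace $h\in F=k(x_1,\dots,x_d)$ is nonzero. For $f\in\OO(Y)$, the relations
\[
\xi^p=f,\qquad\eta^p=x_1,\qquad\xi\eta-\eta\xi=1
\]
define an Azumaya algebra $\mathcal A_f$ of degree $p$ on $Y$. The element $\theta=\eta\xi$ satisfies $\theta^p-\theta=x_1f$ and $\theta\eta=\eta(\theta+1)$. So the generic class of $\mathcal A_f$ is $[x_1f,x_1)$, up to the sign convention. For $\varphi\in k[x_2]$, the corestriction of $[x_1f_0\varphi,x_1)$ to $F$ is $[x_1h\varphi,x_1)$.

Let $v:F^\times\to\ZZ^d$ be minus the leading exponent for a lexicographic order in which $x_2$ comes first. Choose $i_0$ so that the exponent of $x_2$ in the leading term of $x_1hx_2^{i_0}$ is positive and prime to $p$. Take $0\neq\varphi\in x_2^{i_0}k[x_2^p]$ and put $b=x_1h\varphi$. Then $v(b)<0$ and the second coordinate of $v(b)$ is prime to $p$. The extension $\theta^p-\theta=b$ is therefore totally ramified of degree $p$, and the valuations of its norms lie in $p\ZZ^d+\ZZ v(b)$. This group does not contain $v(x_1)$, so $[b,x_1)\neq0$.

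By additivity in $\varphi$, the algebras $\mathcal A_{f_0\varphi}$ give $\kappa$ distinct classes in $\Br(k(Y))[p]$. They remain distinct on the generic fibre of $c$. Indeed, the generic stalk of $\Rcal^1$ is the $p$-part of the group of characters of a finite group with values in a field of characteristic $p$, which is zero.
\end{proof}

\section{The moduli stacks of hyperelliptic curves}\label{sec:Hg}

From now on $Y$ is the coarse moduli space of $\Hcal_g$. It is geometrically integral of dimension $2g-1$. We put
\[
B_g=\Br(\Hcal_g)\{p\}\big/\,{\rm im}\bigl(\Br(Y)\{p\}\bigr).
\]

\subsection{Odd characteristic}\label{sub:odd}
Let $p$ be odd and let $T=M_{0,n}$, a smooth affine variety. The branch divisor makes $\Hcal_g$ a $\mu_2$-gerbe over $\Xcal=[T/S_n]$, see \cite{GV}. The higher direct images of $\Gm$ along this gerbe are killed by $2$. Hence $\Br(\Hcal_g)\{p\}=\Br(\Xcal)\{p\}$ and $B_g=B(\Xcal)$.

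The stabilizer of a point of $T$ is the group of M\"obius transformations preserving the corresponding set of $n$ points. A nontrivial finite $p$-subgroup of ${\rm PGL}_2$ has a unique fixed point in $\PP^1$, and acts by translations on the complement. So the order of a $p$-subgroup of a stabilizer divides $n$ or $n-1$, and the stabilizers of $S_{n-2}$ have order prime to $p$. Corollary \ref{cor:B} gives the following.

\begin{lm}\label{lm:exponent}
For $p$ odd, $B_g$ is killed by the exact power $p^a$ of $p$ dividing $(g+1)(2g+1)$. \qed
\end{lm}

Let $\psi_i$ be the cotangent line bundle at the $i$-th point, and let $L=\bigotimes_i\psi_i\in\Pic(\Xcal)$. If we place one marked point at $\infty$ and the others at $x_i$, the expression
\begin{equation}\label{eq:psi}
(x_i-x_j)\,{\rm d}(1/x)|_\infty\qquad(i\neq j)
\end{equation}
does not depend on the affine coordinate $x$, and it generates $\psi_\infty$.

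Suppose that $\Gamma\subset S_n$ fixes the label $\infty$ and acts freely on the other labels. Then $L\simeq\psi_\infty$ on $[T/\Gamma]$. Indeed, for each free orbit, the product of the translates of a generator of one $\psi_i$ is an invariant generator of the corresponding factor of $L$.

\subsection{Characteristic two}\label{sub:two}
Let $p=2$. Let $W$ be the affine space of pairs $(h,f)$ of binary forms of degrees $g+1$ and $2g+2$. The curve $y^2+hy=f$ is smooth exactly where
\[
\Delta=2^{-4(g+1)}{\rm disc}(h^2+4f)
\]
does not vanish. Here $\Delta$ is a polynomial with integer coefficients, and the criterion holds in every characteristic \cite{Liu}. Let $W^0\subset W$ be the smooth locus.

The local description of families of hyperelliptic curves \cite{LK} gives, as in \cite{AV},
\[
\Hcal_g=[W^0/U\rtimes Q],\qquad Q={\rm GL}_2/\mu_{g+1}.
\]
Here $U$ is the additive group of forms $v$ of degree $g+1$, acting by $(h,f)\mapsto(h,f+v^2+hv)$.

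\begin{lm}\label{lm:affine}
The space $Y$ is affine. Moreover $\Hcal_g=[T/G]$ with $T$ smooth and affine and $G={\rm GL}_{2g}(\ZZ/3)$, and $-1\in G$ acts trivially on $T$.
\end{lm}
\begin{proof}
Let $W'\subset W$ be the subspace where $f$ involves only monomials with odd exponents. The action map $U\times W'\to W$ is a map between affine spaces of the same dimension. It is homogeneous when $v,h,f$ have weights $1,1,2$, and only the origin maps to the origin. So it is finite, flat and surjective.

Thus $[W^0/U]$ has a finite flat cover by the affine scheme $W'\cap W^0$, and its coarse space $Z$ is affine. The reductive group $Q$ acts on $Z$ with finite stabilizers, so all orbits are closed and $\Spec(\OO(Z)^Q)$ is a geometric and categorical quotient. The space $Y$ is a scheme, being finite over $M_g$, and it has the same universal property as this quotient. Hence $Y$ is affine.

Let $T\to\Hcal_g$ be the $G$-torsor of bases of the $3$-torsion of the Jacobian. Its objects have no automorphisms, so $T$ is an algebraic space finite over $Y$, hence affine. The element $-1$ acts trivially because it is induced by the hyperelliptic involution $\iota$.
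\end{proof}

Write $g+1=2m+\epsilon$ with $\epsilon\in\{0,1\}$. Fix $z_1,\dots,z_m\in\bar k$ such that the $2m$ elements $z_r,z_r+1$ are distinct. For $b_r,b'_r\neq0$ and $e\notin\FF_2$, consider the curve of genus $g$
\begin{equation}\label{eq:AS}
y^2+y=\sum_{r=1}^m\Bigl(\frac{b_r}{(x-z_r)^2}+\frac{b'_r}{(x-z_r-1)^2}\Bigr)+\epsilon(e^2+e)x^2.
\end{equation}

\begin{lm}\label{lm:aut}
For general $b_r,b'_r,e$, the automorphism group of \eqref{eq:AS} is $\langle\iota\rangle$. For general $b_r=b'_r$ and $e$, it is $\langle\iota,\sigma\rangle\simeq(\ZZ/2)^2$, where $\sigma(x,y)=(x+1,y+\epsilon e)$.
\end{lm}
\begin{proof}
The right hand side is $f_1^2$, where $f_1$ has $g+1$ simple poles, and the cover is isomorphic to $y^2+y=f_1$. A M\"obius transformation $\mu$ lifts to it if and only if $f_1\circ\mu-f_1$ is constant.

Only finitely many $\mu$ permute the poles. If one of them lifts and takes one pole to another, the two polar coefficients have a ratio that depends only on $\mu$ and the two poles. In the first case $\mu$ must therefore fix every pole, so $\mu=1$.

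In the second case $\mu$ preserves each pair $\{z_r,z_r+1\}$, and fixes $\infty$ if $\epsilon=1$. Then $\mu^2$ fixes $g+1\geq3$ points, so $\mu^2=1$. An involution has just one fixed point in characteristic two. So if $\mu\neq1$ it exchanges the points of each pair, and it agrees with $x\mapsto x+1$ on all the poles.
\end{proof}

\section{Some equivariant computations}\label{sec:equiv}

In this section $p$ is odd and $n=2p$ or $n=p+1$, that is, $p=g+1$ or $p=2g+1$. We keep the notation of Subsection \ref{sub:odd}.

\begin{prop}\label{prop:exceptional}
If $n=2p$, then $B_g=0$. If $n=p+1$, then $B_g\simeq \HH^1(k,\ZZ/p)$.
\end{prop}

We first compute the stalks \eqref{eq:stalk}, and for this we may assume $k=k^s$. Let $t$ be a geometric point of $T$ whose stabilizer has order divisible by $p$. After relabelling, $t$ is one of the following configurations, where $i\in\FF_p$:
\begin{itemize}
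\item for $n=p+1$, the points $a_i=i$ and $\infty$;
\item for $n=2p$, the points $a_i=\alpha+i$ and $b_i=\beta+i$.
\end{itemize}
Let $\sigma$ be the permutation $i\mapsto i+1$ of the indices. Let $\tau$ be the permutation $a_i\mapsto a_{-i}$ in the first case, and $a_i\leftrightarrow b_{-i}$ in the second. Both fix $t$: the permutation $\tau$ is induced by $x\mapsto-x$ and by $x\mapsto\alpha+\beta-x$ respectively. So $G_t$ contains the dihedral group $H=\langle\sigma,\tau\rangle$, and $C=\langle\sigma\rangle$ is a Sylow $p$-subgroup of $G_t$.

Put $R=\OO^{\rm sh}_{T,t}$. When $n=p+1$, let $\omega\in \HH^1(H,\Omega^1_{R/k})$ be the image under $\dlog$ of the class of $\psi_\infty$ in $\HH^1(H,R^\times)$.

\begin{lm}\label{lm:coherent}
We have $\HH^1(H,R)=\HH^2(H,R)=0$. Moreover:
\begin{enumerate}
\item if $n=2p$, then $\hH^*(H,\Omega^1_{R/k})=0$;
\item if $n=p+1$, then cup product with $\omega$ is an isomorphism $\hH^{i-1}(H,k)\to\hH^i(H,\Omega^1_{R/k})$ for all $i$.
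\end{enumerate}
\end{lm}
\begin{proof}
The ring $R$ is the base change of $\OO(T)$ along the flat map $\OO(T)^H\to R^H$, so we can compute on $T$. For a $k[H]$-module $M$ we have $\hH^i(H,M)=\hH^i(C,M)^\tau$.

Let $N=p$ if $n=p+1$, and $N=2p$ if $n=2p$. Let $V=k^N/k(1,\dots,1)$, with coordinates $a_i$, respectively $a_i,b_i$, and let $I$ be its dual. Let $\delta\in\Sym^{N(N-1)}(I)$ be the product of the differences of all ordered pairs of distinct coordinates, and let $A=\Sym(I)[1/\delta]$, a graded ring. Placing the last point at $\infty$ identifies $M_{0,N+1}$ with $\Spec(A_0)$. By \eqref{eq:psi}, $A_d$ is the module of sections of $\psi_\infty^{\otimes d}$.

We use a theorem of Almkvist and Fossum \cite{AF}, see also \cite[\S2]{HK}. Let $V_r$ be the indecomposable $k[C]$-module of dimension $r\leq p$, and let $\nu\in\Sym^p(V_r)$ be the product of the translates of a generator. Then $\Sym(V_r)=k[\nu]\otimes S$ for a graded $k[C]$-submodule $S$, and $S_d$ is free for $d>p-r$.

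For $N=p$ we have $I=V_{p-1}$, generated by $a_1-a_0$. For $N=2p$ we have $I=V_{p-1}\oplus V_p$, with the second summand generated by $a_0-b_0$. Let $P$ be the polynomial ring on the one or two corresponding elements $\nu$. The theorem gives
\[
\Sym(I)\simeq P\oplus(P\otimes V_{p-1})\oplus(\text{a free }k[C]\text{-module}),
\]
with $V_{p-1}$ in degree one. Since $p$ divides $\deg\delta$, we obtain
\begin{equation}\label{eq:vanish}
\hH^*(H,A_d)=\hH^*(H,I\otimes A_d)=0\qquad\text{for }d\not\equiv0,1\pmod p.
\end{equation}

The space $V^C$ consists of the vectors $a_i=\alpha+iy$, $b_i=\beta+iy$. On it the generators of $P$ restrict to $y^p$ and $(\alpha-\beta)^p$, so $P\to k[V^C]$ is injective. Hence restriction gives $\tau$-equivariant injections
\begin{equation}\label{eq:inject}
\hH^i(C,A_0)\hookrightarrow\hH^i(C,\FF_p)\otimes k[V^C][1/\delta]_0.
\end{equation}
Now $\tau$ acts by $-1$ on $V^C$, hence trivially on the last factor. It acts by $-1$ on $\HH^i(C,\FF_p)$ for $i=1,2$. Therefore $\HH^1(H,A_0)=\HH^2(H,A_0)=0$.

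Suppose that $n=p+1$. Then $\OO(T)=A_0$. The space $V^C$ is a line, so \eqref{eq:inject} gives $\hH^*(H,A_0)=\hH^*(H,k)$. Consider the Euler sequence
\[
0\to\Omega^1_{A_0/k}\to I\otimes A_{-1}\to A_0\to0.
\]
With $\lambda=a_1-a_0$, the element $1$ lifts to $\lambda\otimes\lambda^{-1}$. So its boundary is the cocycle $\gamma\mapsto\dlog(\gamma\lambda/\lambda)$, which represents $\omega$. The middle term has no Tate cohomology by \eqref{eq:vanish}. This proves the Lemma in this case.

Suppose that $n=2p$. Let $\mathcal P\to T$ be the universal curve, with sections $s_i$. The complement of the sections is $\Spec(A_0)$. Let $\mathcal F$ be $\OO_{\mathcal P}$ or $(\Omega^1_{\mathcal P/T})^{\otimes2}(\sum s_i)$. Then $\HH^1(\mathcal P,\mathcal F)=0$, and $\HH^0(\mathcal P,\mathcal F)$ is $\OO(T)$ or $\Omega^1_{\OO(T)/k}$ respectively. In the exact sequence
\[
0\to \HH^0(\mathcal P,\mathcal F)\to \HH^0(\Spec(A_0),\mathcal F)\to\bigoplus_i\HH^1_{s_i}(\mathcal P,\mathcal F)\to0
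\]
the last term is an induced $C$-module, because $C$ permutes the sections freely. Thus
\[
\hH^*(H,\OO(T))=\hH^*(H,A_0),\qquad\hH^*(H,\Omega^1_{\OO(T)/k})=\hH^*(H,A_2).
\]
The last group vanishes by \eqref{eq:vanish}.
\end{proof}

\begin{lm}\label{lm:units}
We have $\HH^2(H,R^\times)_{(p)}=0$. The group $\HH^1(H,R^\times)_{(p)}$ is zero if $n=2p$, and is cyclic of order $p$, generated by $\psi_\infty$, if $n=p+1$.
\end{lm}
\begin{proof}
Let $\Omega=\Omega^1_{R/\FF_p}$, let $\Omega_{\rm cl}$ be the closed forms, and let $\mathsf C$ be the Cartier operator. The ring $R$ is strictly henselian and is a filtered colimit of smooth $\FF_p$-algebras. So there are exact sequences \cite[Ch.~0, \S2]{Ill}
\begin{gather*}
0\to R\xrightarrow{x\mapsto x^p}R\to{\rm d}R\to0,\qquad
0\to{\rm d}R\to\Omega_{\rm cl}\xrightarrow{\mathsf C}\Omega\to0,\\
0\to R^\times/p\xrightarrow{\dlog}\Omega_{\rm cl}\xrightarrow{1-\mathsf C}\Omega\to0.
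\end{gather*}
As $T$ and the action are defined over $\FF_p$, we have $\Omega=(\Omega^1_{k/\FF_p}\otimes_kR)\oplus\Omega^1_{R/k}$ as $H$-modules.

By Lemma \ref{lm:coherent}, the $R^H$-module $\hH^0(H,\Omega)$ is generated by classes that come from $\hH^0(H,R^\times/p)$. These are the $\dlog b$ with $b\in k^\times$ and, if $n=p+1$, the elements of $\omega\cup\hH^{-1}(H,\FF_p)$. If $x$ is such a class and $r\in R^H$, then $1-\mathsf C$ sends $r^px\in\hH^0(H,\Omega_{\rm cl})$ to $(r^p-r)x$. Since $R^H$ is strictly henselian, $1-\mathsf C$ is surjective on $\hH^0$. Hence
\[
\HH^1(H,R^\times/p)=\ker\bigl(1-\mathsf C:\HH^1(H,\Omega_{\rm cl})\to \HH^1(H,\Omega)\bigr).
\]

The first sequence and Lemma \ref{lm:coherent} give $\HH^1(H,{\rm d}R)=0$. So $\mathsf C$ is injective on $\HH^1(H,\Omega_{\rm cl})$. If $n=2p$ then $\HH^1(H,\Omega)=0$, and therefore $\HH^1(H,R^\times/p)=0$. If $n=p+1$ then $\HH^1(H,\Omega)=k\omega$. Every element of $\HH^1(H,\Omega_{\rm cl})$ is then of the form $r^p\omega$ with $r\in k$, and $1-\mathsf C$ sends it to $(r^p-r)\omega$. So $\HH^1(H,R^\times/p)=\FF_p\,\omega$.

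We conclude from the exact sequence
\[
0\to \HH^1(H,R^\times)/p\to \HH^1(H,R^\times/p)\to \HH^2(H,R^\times)[p]\to0,
\]
using that $\omega$ comes from the first term and that $2p$ kills the cohomology of $H$ in positive degrees.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exceptional}]
Restriction from $G_t$ to $H$, or to $C$, is injective on $p$-primary parts. So $\Rcal^2=0$ in both cases, and $\Rcal^1=0$ if $n=2p$.

If $n=p+1$, the sheaf $\Rcal^1$ is supported at the single $k$-point of $Y$ given by $\PP^1(\FF_p)$, and its stalk has order at most $p$. The global section defined by $L$ is nonzero there, because $L\simeq\psi_\infty$ on $[T/C]$. So $\Rcal^1$ is the constant sheaf $\ZZ/p$ on this point. Now apply Proposition \ref{prop:Leray}.
\end{proof}

\section{Classes that do not come from the coarse space}\label{sec:classes}

\subsection{Primes dividing $2g+1$}
Here we pair the line bundle $L$ with Artin--Schreier--Witt classes on $Y$, and we detect the result on a wildly ramified disc.

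\begin{prop}\label{prop:2g+1}
Let $q=p^j$ divide $2g+1$, with $j\geq1$, and assume that $p\neq2g+1$. Then $B_g$ has a direct summand $(\ZZ/q)^{(\kappa)}$.
\end{prop}
\begin{proof}
The prime $p$ is odd, and we use the notation of Subsection \ref{sub:odd}. Let $i:Y'\to Y$ be the open subset over which $pq$ does not divide the order of the stabilizers. By \eqref{eq:stalk}, $q$ kills $\Rcal^1|_{Y'}$. So $L$ defines a map $i_!(\ZZ/q)\to\Rcal^1$. Let $B_0$ be the image of
\[
\HH^1(Y,i_!(\ZZ/q))\to \HH^1(Y,\Rcal^1)\subset B_g.
\]
It is killed by $q$.

\emph{A point of $Y'$.} Put $m=(n-1)/q$, and let $K=k(\gamma_1,\dots,\gamma_j,z_1,\dots,z_m)$ be purely transcendental. Let $\Gamma\subset K$ be the $\FF_p$-span of the $\gamma_r$, and let $S=\bigcup_r(z_r+\Gamma)$. The set $S\cup\{\infty\}$ defines a point $y\in Y(K)$.

A $p$-subgroup of its stabilizer that contains $\Gamma$ consists of translations. Since $2z_r-z_1\notin S$ for $r\neq1$, the only translations preserving $S$ are those in $\Gamma$. Hence $\Gamma$ is a Sylow subgroup and $y\in Y'(K)$.

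Since $p\neq n-1$, we have $j\geq2$ or $m\geq2$. So some cross ratio of $S\cup\{\infty\}$ is transcendental over $k$. As $T\to Y$ is finite, some function on $Y$ also takes a transcendental value at $y$.

\emph{A disc through this point.} Let $\Gamma$ act on $K[[s]]$ by $\gamma(s^{-1})=s^{-1}+\gamma$. Label the $n$ points by $S\cup\{\infty\}$, so that $\Gamma\subset S_n$. Consider the configuration
\[
x_\infty=\infty,\qquad x_z=(s^{-1}+z)^2\quad(z\in S).
\]
We have $\gamma(x_z)=x_{z+\gamma}$. An affine change of coordinate takes $x_z$ to $z+sz^2/2$. So the configuration defines an equivariant map $\Spec(K[[s]])\to T$ whose closed point lies over $y$. It induces
\[
\phi:\mathcal D=[\Spec(K[[s]])/\Gamma]\longrightarrow\Xcal.
\]

The extension $K[[s]]/K[[s]]^\Gamma$ is totally ramified of degree $q$. By Hilbert's Theorem 90, $\HH^1(\Gamma,K[[s]]^\times)=\ZZ/q$, where the cocycle $\gamma\lambda/\lambda$ of an element $\lambda\in K((s))^\times$ corresponds to the valuation of $\lambda$. The same holds for the strict henselization. So the sheaf $\Rcal^1$ of $\mathcal D$ is the constant sheaf $\ZZ/q$ on the closed point, and $\HH^1(K,\ZZ/q)\subset B(\mathcal D)$. Note that $q$ kills $B(\mathcal D)$.

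By Subsection \ref{sub:odd} we have $\phi^*L\simeq\phi^*\psi_\infty$. By \eqref{eq:psi}, this is the class of the cocycle of
\[
\lambda=x_z-x_{z'}=(z-z')(2s^{-1}+z+z'),
\]
an element of valuation $-1$. So $\phi^*L$ generates $\ZZ/q$. It follows that $\phi^*$ sends the element of $B_0$ defined by $\chi\in \HH^1(Y,i_!(\ZZ/q))$ to $\pm y^*\chi\in \HH^1(K,\ZZ/q)$.

\emph{Counting.} Let $J\subset\OO(Y)$ be the ideal of $Y\smallsetminus Y'$. The Artin--Schreier sequence $0\to i_!(\ZZ/p)\to J\to J\to0$ attaches a class in $\HH^1(Y,i_!(\ZZ/p))$ to each element of $J$. This class lifts to $\HH^1(Y,i_!(\ZZ/q))$, since $p$-primary sheaves on $Y$ have no $\HH^2$. Therefore $(q/p)\phi^*B_0$ contains the image of
\[
J\to \HH^1(K,\ZZ/p)\subset \HH^1(K,\ZZ/q).
\]

Take $f_0\in J$ with $f_0(y)\neq0$, and $f_1\in\OO(Y)$ with $f_1(y)$ transcendental. One of $f_0$ and $f_0f_1$ is an element of $J$ whose value $w$ at $y$ is transcendental. The image of $J$ in $K$ contains the $k$-span of the $w^r$ with $r>0$ prime to $p$. This span has $\FF_p$-dimension $\kappa$ and injects into $\HH^1(k(w),\ZZ/p)$. The map from the latter group to $\HH^1(K,\ZZ/p)$ has finite kernel, since $K/k(w)$ is finitely generated. So Lemma \ref{lm:summand} applies to $\phi^*:B_g\to B(\mathcal D)$.
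\end{proof}

\subsection{Primes dividing $2g+2$}
For these primes we use corestrictions of cyclic algebras. Let $T$ be a smooth affine $k$-scheme with an action of a finite group $G$. Let $Z\subset G$ be a central subgroup acting trivially, and let $\sigma\in G\smallsetminus Z$ have order $p$. Put $C=\langle\sigma\rangle$ and $\Gamma=C\times Z$, and let $N$ be the normalizer of $\Gamma$ in $G$.

Let $\sigma$ act on $R=\bar k[[u_0,\dots,u_{p-1}]]$ by permuting the variables cyclically. For $v\in R$, write $\bar v\in\bar k[[u]]$ for its restriction to the diagonal $u_0=\dots=u_{p-1}=u$.

\begin{lm}\label{lm:transfer}
Let $\phi:\Spec(R)\to T$ be a $C$-equivariant $k$-morphism, sending the closed point to $t\in T(\bar k)$. Assume that
\begin{enumerate}
\item the stabilizer of $t$ in $N$ is $\Gamma$;
\item the restriction of $\phi$ to the diagonal has nonzero tangent vector at $u=0$.
\end{enumerate}
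Then $B([T/G])$ has a direct summand $(\ZZ/p)^{(\kappa)}$.
\end{lm}
\begin{proof}
For $w\in\OO(T)$ put $v_w=1+\sum_{i\in\FF_p}\sigma^iw$. This function is $C$-invariant and equals $1$ at the fixed points of $C$. On the open set $T'$ where it is invertible, it defines a cyclic algebra class in $\HH^2(C,\OO(T')^\times)$. By Corollary \ref{cor:B} this gives an element of $B([T'/C])=B([T/C])$. Pull it back to $[T/\Gamma]$ through $\Gamma\to\Gamma/Z=C$, and corestrict to $[T/G]$. We obtain an element $\beta_w\in B([T/G])$ killed by $p$. Let $B_0$ be the group generated by the $\beta_w$.

Since $R$ is strictly henselian,
\[
B([\Spec(R)/C])=(R^C)^\times/{\rm N}_C(R^\times),
\]
and this group is killed by $p$. We compute $\phi^*\beta_w$ by the double coset formula for $C\backslash G/\Gamma$. A double coset with $C\cap\gamma\Gamma\gamma^{-1}=1$ contributes zero, as $B(T)=0$. For any other double coset, $\gamma\Gamma\gamma^{-1}$ contains $C$ and $Z$, so $\gamma\in N$ and $\gamma v_w=v_{\gamma w}$. Thus $\phi^*\beta_w$ is represented by
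\[
\prod_{\gamma\in N/\Gamma}\phi^*(v_{\gamma w})^{e(\gamma)}.
\]
Here we have fixed coset representatives, including $\gamma=1$. The integers $e(\gamma)$ depend only on the action of $\gamma$ on $\Gamma/Z$, and $e(1)=1$.

On the group of $v\in(R^C)^\times$ with $\bar v=1$, the map $\partial(v)=\overline{\partial v/\partial u_0}$ is a homomorphism to $\bar k[[u]]$. It vanishes on the norms that lie in this group. Indeed, if $v={\rm N}_C(z)$ and $\bar v=1$, then $\bar z^p=1$, so $\bar z=1$ and
\[
\partial(v)=\sum_i\overline{\partial z/\partial u_i}={\rm d}\bar z/{\rm d}u=0.
\]
So $\partial$ is well defined on $\phi^*B_0$, and the same computation gives
\[
\partial(\phi^*\beta_w)=\Theta(w):=\frac{\rm d}{{\rm d}u}\sum_{\gamma\in N/\Gamma}e(\gamma)\,\overline{\phi^*(\gamma w)}.
\]

The map $\Theta$ is $k$-linear. By (1) the points $\gamma^{-1}t$ are distinct. By (2), some $w\in\OO(T)\otimes\bar k$ has nonzero derivative along the diagonal at $t$ and vanishes to order two at the other points $\gamma^{-1}t$. Hence $\Theta\neq0$.

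By (2) and the finiteness of $T\to T/G$, there is $f\in\OO(T)^G$ such that $\overline{\phi^*f}$ is not constant. Since $\Theta(f^pw)=\overline{\phi^*f}^{\,p}\,\Theta(w)$, the image of $\Theta$ has infinite dimension over $k$. So it has dimension at least $\kappa$ over $\FF_p$, and Lemma \ref{lm:summand} applies with $q=p$.
\end{proof}

\begin{prop}\label{prop:2g+2}
If $p$ divides $2g+2$ and $p\neq g+1$, then $B_g$ has a direct summand $(\ZZ/p)^{(\kappa)}$.
\end{prop}
\begin{proof}
First let $p$ be odd, so that $m=n/p\geq4$. Take $T=M_{0,n}$, $G=S_n$ and $Z=1$. Label the points by $(i,r)\in\FF_p\times\{1,\dots,m\}$, and let $\sigma(i,r)=(i+1,r)$. For general $z_1,\dots,z_m\in\bar k$, define $\phi$ by
\[
x_{i,1}=z_1+i+u_i,\qquad x_{i,r}=z_r+i\quad(r\geq2).
\]
This map is equivariant, because relabelling by $\sigma$ amounts to permuting the $u_i$ and translating by $1$. Condition (2) of Lemma \ref{lm:transfer} holds because at least three points stay fixed while another moves to first order.

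An element of the stabilizer of $t$ in $N$ is a map $x\mapsto cx+b$ with $c\in\FF_p^\times$. It permutes the elements $\zeta_r=z_r^p-z_r$, say by $\zeta_{\pi(r)}=c\zeta_r+b^p-b$. If $\pi(r)\neq r$, choose $r'\notin\{r,\pi(r)\}$. Then
\[
\zeta_{\pi(r)}-c\zeta_r-\zeta_{\pi(r')}+c\zeta_{r'}=0
\]
is a nontrivial $\FF_p$-linear relation, which does not hold for general $z_r$. So $\pi$ is the identity, $c=1$ and $b\in\FF_p$. This is condition (1).

Now let $p=2$. Take $T$ and $G$ from Lemma \ref{lm:affine}, and $Z=\{\pm1\}$. Start with a general curve \eqref{eq:AS} with $b_r=b'_r$, and replace $b_1,b'_1$ by $b_1+u_0,b_1+u_1$. Clearing denominators gives a smooth family $y^2+hy=f$ over $R$, in which $h$ is constant and has $g+1$ simple roots. A choice of level structure defines $\phi$. In the coordinates of \eqref{eq:AS}, the involution
\[
(x,y,u_0,u_1)\mapsto(x+1,y+\epsilon e,u_1,u_0)
\]
acts on the level structure by an element $\sigma\in G$, and $\phi$ is equivariant for it. By Lemma \ref{lm:aut} the stabilizer of $t$ is $\{\pm1,\pm\sigma\}$, which gives (1).

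For (2), suppose that the diagonal family is trivial over $\bar k[u]/(u^2)$. A trivialization fixes the $g+1\geq3$ roots of $h$, so it is the identity on $\PP^1$. It therefore has the form $y\mapsto y+uv/h$ in the coordinates of \eqref{eq:AS}, with $v$ of degree at most $g+1$. This changes the right hand side by $uv/h$, which has only simple poles. But the actual change is $u\bigl((x-z_1)^{-2}+(x-z_1-1)^{-2}\bigr)$, a contradiction.
\end{proof}

\section{The Brauer group of $\Hcal_g$}\label{sec:Br}

\subsection{The $p$-primary part}
\begin{thm}\label{thm:p}
For every $p$ and every $g\geq2$, the image of $\Br(Y)\{p\}$ is the maximal divisible subgroup of $\Br(\Hcal_g)\{p\}$, and
\[
\Br(\Hcal_g)\{p\}\simeq(\QQ_p/\ZZ_p)^{(\kappa)}\oplus B_g.
\]
For $p$ odd, let $p^a$ be the exact power of $p$ dividing $(g+1)(2g+1)$.
\begin{enumerate}
\item If $p$ is odd and either $a=0$ or $p=g+1$, then $B_g=0$.
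\item If $p=2g+1$, then $B_g\simeq \HH^1(k,\ZZ/p)$.
\item For any other odd $p$ with $p^2\nmid g+1$, we have $B_g\simeq\bigoplus_{j=1}^a(\ZZ/p^j)^{(\kappa)}$.
\item If $p=2$ or $p^2\mid g+1$, then $B_g$ has cardinality $\kappa$ and a direct summand $(\ZZ/p)^{(\kappa)}$. It is killed by $p^a$ if $p$ is odd, and by $|{\rm GL}_{2g}(\ZZ/3)|$ if $p=2$.
\end{enumerate}
\end{thm}
\begin{proof}
By Section \ref{sec:Hg}, Propositions \ref{prop:Leray} and \ref{prop:D} apply. They give the first assertion and the bound $|B_g|\leq\kappa$. The bounds on the exponent follow from Lemma \ref{lm:exponent} for $p$ odd, and from Lemma \ref{lm:affine} and Corollary \ref{cor:B} for $p=2$. Together with Proposition \ref{prop:exceptional} this gives (1) and (2), and together with Proposition \ref{prop:2g+2} it gives (4).

In case (3), $B_g$ is a direct sum of groups $\ZZ/p^j$ with $j\leq a$, each of multiplicity at most $\kappa$. If $p\mid2g+1$, every multiplicity equals $\kappa$ by Proposition \ref{prop:2g+1}. If $p\mid g+1$, then $a=1$ and we use Proposition \ref{prop:2g+2}.
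\end{proof}

\subsection{The odd part in characteristic two}
The residue argument below follows the method of \cite{DLP21,DLP24}, in which the discriminant is resolved by marking a singular point.

\begin{prop}\label{prop:odd}
If $p=2$, the groups $\Br(\Hcal_g)$ and $\Br(k)\oplus \HH^1(k,\ZZ/(2g+1))$ have isomorphic odd parts.
\end{prop}
\begin{proof}
We use the notation of Subsection \ref{sub:two} and first work over $\bar k$. Let $\Sigma_r$ be the variety of pairs $(h,f)$ together with $r$ ordered distinct singular points $(x_i,y_i)$ of the curve. The conditions on these points are
\[
h(x_i)=0,\qquad f(x_i)=y_i^2,\qquad f'(x_i)=h'(x_i)y_i.
\]
In particular the $x_i$ are distinct. For $r\leq3$, the conditions show that $\Sigma_r$ is an iterated affine bundle over the space of $r$ distinct points of $\PP^1$. It is irreducible of dimension $\dim W-r$. So the proper surjection $\pi:\Sigma_1\to\Sigma=\{\Delta=0\}_{\rm red}$ is generically bijective, and $\Sigma$ is irreducible.

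Let $\xi$ be a point of codimension one of $\Sigma_1$. It is not in the image of $\Sigma_3$. Hence $\pi(\xi)$ has codimension one in $\Sigma$, and the residue extension has separable degree at most two. Its degree is thus a power of $2$. Moreover $\xi$ is the only point over $\pi(\xi)$, because the image of $\Sigma_2$ contains at most one point of codimension one of $\Sigma_1$.

Let $\ell$ be an odd prime and let $\alpha\in\Br(W^0)[\ell]$. Its residue along $\Sigma$ is $\pi_*\chi$ for some $\chi\in \HH^1(\bar k(\Sigma_1),\ZZ/\ell)$, as the extension of function fields is purely inseparable. Residue maps form a complex and commute with proper pushforward \cite[\S\S3--4]{Ros}. By the previous paragraph, all residues of $\chi$ on $\Sigma_1$ then vanish. So
\[
\chi\in \HH^1(\Sigma_1,\ZZ/\ell)=\HH^1(\PP^1,\ZZ/\ell)=0.
\]
By purity $\alpha$ comes from $\Br(W)[\ell]=0$.

Now take $\alpha\in\Br(\Hcal_{g,\bar k})[\ell]$. It is determined by its restriction to the generic gerbe \cite[Prop.~2.5]{AM}. By Lemma \ref{lm:aut} this is a $\ZZ/2$-gerbe over $K=\bar k(Y)$, and it is neutral because $\HH^2(K,\ZZ/2)=0$. As $\ell$ is odd, $\alpha$ is determined by its value at a $K$-point of the gerbe. This point lifts to $W^0$ over an extension of degree at most two, namely one that splits the quotient conic. Hence $2\alpha=0$, so $\alpha=0$. Thus $\Br(\Hcal_{g,\bar k})$ has no odd torsion, and by corestriction neither does $\Br(\Hcal_{g,k^s})$.

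Next we check that $\Delta$ is reduced modulo $2$. Choose a curve over $\bar k$ whose only singular point is a node at $x=y=0$, so that $h(0)=f(0)=f'(0)=0$ and $h'(0)\neq0$. Lift $(h,f)$ to the ring $\Lambda$ of Witt vectors of $\bar k$, keeping the three vanishing conditions. The family $(h,f+s)$ over $\Lambda[[s]]$ has singular scheme $x=y=s=0$. Hence $\Delta(h,f+s)$ is a unit times a power of $s$. The exponent can be computed in characteristic zero. There $h^2+4f$ has exactly one double root and no other multiple root, and the perturbation does not vanish at that root. So the exponent is one, and $\Delta$ is geometrically irreducible modulo $2$.

Therefore the units on $\Hcal_{g,k^s}$ are constant, and $\Pic(\Hcal_{g,k^s})$ is the character group of $Q$ modulo the character $\det^{\pm(2g+1)(2g+2)}$ of $\Delta$. The character group is generated by $\det^{g+1}$ for $g$ even and by $\det^{(g+1)/2}$ for $g$ odd. So the Picard group is $\ZZ/\ell_g$, with trivial Galois action. The curve $y^2+y=x^{2g+1}$ is a $k$-point of $\Hcal_g$, and the Hochschild--Serre spectral sequence gives
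\[
\ker\bigl(\Br(\Hcal_g)\to\Br(\Hcal_{g,k^s})\bigr)\simeq\Br(k)\oplus \HH^1(k,\ZZ/\ell_g).
\]
Taking odd parts concludes the proof.
\end{proof}

\subsection{Proof of the Main Theorems}
The prime-to-$p$ part of $\Br(\Hcal_g)$ is that of \eqref{eq:DLP} if $p$ is odd \cite[Main Theorem 1]{DLP21}, and is given by Proposition \ref{prop:odd} if $p=2$. The $p$-primary part is given by Theorem \ref{thm:p}. It remains to account for the $p$-primary parts of $\Br(k)$ and of the $\HH^1$ term in our formulas.

The group $\Br(k)\{p\}$ is divisible of cardinality at most $\kappa$. So adding it to $(\QQ_p/\ZZ_p)^{(\kappa)}$ does not change the isomorphism class.

The $\HH^1$ term has no $p$-torsion unless $p\mid2g+1$, and then its $p$-primary part is $\HH^1(k,\ZZ/p^a)$. If $p=2g+1$, this group is isomorphic to $B_g$, and $E=0$. If $p$ is a proper divisor of $2g+1$, it is a direct sum of at most $\kappa$ cyclic groups of order dividing $p^a$. So adding it to $B_g$ does not change the isomorphism class. Hence we may take $E=B_g$ whenever $p\neq 2g+1$. \qed

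\end{document}
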